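\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal bounds along the primes]{Optimal bounds for the directional maximal function along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete directional maximal operator along the primes, taken over all lattice vectors of length at most $A$ and all scales beyond $A^{10}$, has $\ell^2$ norm $O(A^{C/\log\log A})$. Conversely, any $N$ of these vectors with distinct directions force the norm to be at least a multiple of $N^{c/\log\log A}$. Both bounds are attained, up to the values of the constants. This strengthens a theorem of Cladek, Durcik, Krause and Madrid, who obtained the bound $N^\epsilon$ for a specially constructed set. If the lengths of the vectors are unrestricted, the trivial bound $N^{1/2}$ cannot be improved, however large the scales.
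\end{abstract}

\maketitle

\section{Introduction}
For a finite set $V$ of non-zero vectors in the plane, consider the maximal operator
$$M_Vf(x)=\sup_{v\in V}\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-tv)|\,dt .$$
A theorem of Katz \cite{Katz} states that, however the directions are placed,
\begin{equation}\label{katz}
\|M_V\|:=\|M_V\|_{L^2(\R^2)\to L^2(\R^2)}\le C\log(2|V|).
\end{equation}

Cladek and Krause \cite{CK} introduced a version of $M_V$ on $\Z^2$, in which one averages over integer multiples of lattice vectors. They asked whether its norm becomes essentially independent of $|V|$ at large scales, and they built sets $V$ for which it does. Cladek, Durcik, Krause and Madrid \cite{CDKM} then turned to prime multiples. Fix a continuous compactly supported function $\phi$ on $\R$, and for finite $V\subseteq\Z^2\setminus\{0\}$ let
$$A^{\mathbb P}_{V,k}f(x)=\sup_{v\in V}\Big|\sum_{p\text{ prime}}f(x-pv)2^{-k}\phi(2^{-k}p)\log p\Big| .$$
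We measure these operators by
$$\cN(V,k_0)=\big\|\sup_{k\ge k_0}A^{\mathbb P}_{V,k}\big\|_{\ell^2\to\ell^2},\qquad \cN_\infty(V)=\liminf_{k\to\infty}\|A^{\mathbb P}_{V,k}\|_{\ell^2\to\ell^2}.$$
Bourgain's maximal theorem along the primes \cite{B1} gives the trivial bounds $\cN_\infty(V)\le\cN(V,k_0)\lesssim|V|^{1/2}$.

Let $\cV(N,A)$ be the family of all sets of $N$ pairwise non-parallel vectors in $\{x\in\Z^2:A/100\le|x|\le100A\}$. The main theorem of \cite{CDKM} provides, for $A\ge N^{C_0(\epsilon)}$, one set $V\in\cV(N,A)$ with $\cN(V,N^{C_1})\lesssim_\epsilon N^\epsilon$, where $C_1$ is large. To our knowledge this has not been improved, and the case of general $V$ is left open in both papers.

Our first result applies to every set, with a smaller loss and a logarithmic threshold for $k$. Throughout, $A,N\ge16$, the constants $c,C>0$ are absolute, and implicit constants may depend on $\phi$.

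\begin{theorem}\label{thm:upper}
If $V\subseteq\{v\in\Z^2:0<|v|\le A\}$ and $2^{k_0}\ge A^{10}$, then
$$\big\|\sup_{k\ge k_0}A^{\mathbb P}_{V,k}f\big\|_{\ell^2(\Z^2)}\lesssim A^{C/\log\log A}\|f\|_{\ell^2(\Z^2)}.$$
\end{theorem}

A loss of this kind is present for every set of distinct directions.

\begin{theorem}\label{thm:lower}
Assume that $\int_0^\infty\phi\neq0$.
\begin{enumerate}
\item[(a)] Every set $V$ of $N$ pairwise non-parallel lattice vectors of length at most $A$ satisfies $\cN_\infty(V)\gtrsim N^{c/\log\log A}$.
\item[(b)] If $A\ge N$, then some $V\in\cV(N,A)$ has $\cN_\infty(V)\gtrsim\min(N,A^{1/\log\log A})^c$. If $A\ge N^{CN}$, then some $V\in\cV(N,A)$ has $\cN_\infty(V)\gtrsim N^{1/2}$.
\end{enumerate}
\end{theorem}

Thus, when $A$ is at most a fixed power of $N$, \emph{every} $V\in\cV(N,A)$ has norm $N^{\Theta(1/\log\log N)}$ at large scales, and none satisfies the analogue of \eqref{katz}. More generally, a bound $N^{o(1)}$ holds for all $V\in\cV(N,A)$ exactly when $\log A=o(\log N\log\log N)$. The proofs of both theorems also cover averages over the integers. In particular, the question from \cite{CK} has a negative answer if the lengths are unrestricted.

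The next result matches Theorem \ref{thm:lower}(a). Up to the constants, it is therefore the best possible form of the bound in \cite{CDKM}, for each size of the annulus.

\begin{theorem}\label{thm:best}
For every $A\ge N$ there is $V\in\cV(N,A)$ with
$$\cN(V,N^6)\lesssim N^{C/\log\log A}.$$
At the cost of a factor $\log N$, the directions can be taken $c/N$-separated.
\end{theorem}

For $A\ge e^N$ the separated sets obey the bound $\log N$ of \eqref{katz}. Finally, we find the scale at which cancellation can begin. If $\int_0^\infty\phi\ne0$, testing on a point mass shows that every $V\in\cV(N,A)$ satisfies
\begin{equation}\label{delta}
\cN(V,k_0)\gtrsim(2^{-k_0}N)^{1/2},\qquad k_0\ge0.
\end{equation}

\begin{theorem}\label{thm:scales}
For every $A\ge N^{17}$ there is $V\in\cV(N,A)$ such that for all $k_0\ge0$,
$$\cN(V,k_0)\lesssim N^{C/\log\log N}(1+2^{-k_0}N)^{1/2}.$$
\end{theorem}

Hence the threshold $N^{C_1}$ in \cite{CDKM} can be replaced by $\log_2N$, and by no smaller multiple of $\log_2 N$.

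The arguments in \cite{CK,CDKM} need a set $V$ for which frequencies away from the origin interact with few directions. For a general set this fails near rational points, and the main new step is a maximal inequality for sums of rational characters (Lemma \ref{lem:key}). We prove it by squaring. The square of a directional average is a sum of directional averages of products, whose frequencies have larger denominators. Denominators beyond $A^2$ single out one direction and are harmless, while the others lead back to the original problem. The square of the best constant is then controlled by its first power.

Several other ingredients come from earlier work. Orthogonality of products with coprime denominators is the basis of the Ionescu--Wainger theory \cite{IW}. A loss of the same shape as ours was recently found there \cite{KMSZ,Sl}, and the lower bound in \cite{Sl} also uses products of two-valued functions. We majorize the primes by the enveloping sieve of Ramar\'e and Ruzsa \cite{RR} and complete Ramanujan sums as in \cite{CDKM}; see also \cite{Wi}. The passage from periodic functions to $\ell^2(\Z^2)$ adapts arguments of Bourgain \cite{B2}, of Magyar, Stein and Wainger \cite{MSW}, and of Krause, Mirek and Trojan \cite{KMT}.

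We do not determine the best values of $c$ and $C$. Nor do we know the least exponent that can replace $10$ in Theorem \ref{thm:upper}. By \eqref{delta} it is at least $2$.

\section{Proof of Theorem \ref{thm:upper}}
We begin with notation. Let $e(t)=e^{2\pi it}$ and $\widehat f(\beta)=\sum_xf(x)e(-\beta\cdot x)$. The \emph{restriction} of $f$ to a set $\Omega\subseteq\T^2$ is the function with Fourier transform $\one_\Omega\widehat f$. The symbols $\mu,\varphi,\tau,\omega$ denote the M\"obius function, the totient, the number of divisors and the number of distinct prime factors. We often use the divisor bound $\max_{q\le X}\tau(q)\le X^{C/\log\log X}$. We write $c_q(n)=\sum_{a\bmod q,\,(a,q)=1}e(an/q)$, and for squarefree $P$ we put $\rho_P(n)=\frac P{\varphi(P)}\one_{(n,P)=1}$.

Fix an even Schwartz function $\psi\ge0$ with $\widehat\psi$ supported in $(-1,1)$, such that $\psi\ge1$ on an interval containing $[-2,2]$ and the support of $\phi$. Let $\psi_R(t)=R^{-1}\psi(t/R)$. For a sequence $\sigma(n)=\sum_{b\in L^{-1}\Z/\Z}\widehat\sigma(b)e(bn)$ of period $L$, set
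$$S^\sigma_{v,R}f(x)=\sum_{n\in\Z}\sigma(n)\psi_R(n)f(x-nv),$$
and omit the superscript if $\sigma=1$. By Poisson summation, the multiplier of this operator is
\begin{equation}\label{mult}
\sum_{b\in L^{-1}\Z}\widehat\sigma(b)\,\widehat\psi\big(R(v\cdot\beta-b)\big).
\end{equation}
If $\sigma\ge0$ has mean one, then uniformly in $\sigma$ and $v\neq0$,
\begin{equation}\label{HL}
\big\|\sup_{R\ge L}|S^\sigma_{v,R}f|\big\|_2\lesssim\|f\|_2 .
\end{equation}
To see this, split $n$ into classes modulo $L$ and apply the Hardy--Littlewood inequality on each coset of $\Z Lv$.

\begin{lemma}\label{lem:sieve}
Let $Z\ge2^7$, let $P$ be squarefree, and let $2^{k_0}\ge(PZ)^2$. For $v\ne0$ and $f\ge0$ there is a function $\mathcal E_vf$ with $\|\mathcal E_vf\|_2\lesssim Z^{-1/3}\|f\|_2$ such that for all $k\ge k_0$,
$$A^{\mathbb P}_{\{v\},k}f\lesssim\sum_{q\le Z,\ (q,P)=1}\frac{\mu^2(q)3^{\omega(q)}}{\varphi(q)}\big|S^{\rho_Pc_q}_{v,2^k}f\big|+\mathcal E_vf .$$
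\end{lemma}

\begin{proof}
All moduli $q$ in this proof are squarefree and coprime to $P$. Let $R=2^k$, $z=R^{1/10}$, and
$$G=\sum_{q\le z}\frac1{\varphi(q)},\qquad\nu=\frac1G\Big(\sum_{q\le z}\frac{\mu(q)}{\varphi(q)}c_q\Big)^2 .$$
For a prime $p>z$ not dividing $P$ we have $c_q(p)=\mu(q)$, and so
$$\rho_P(p)\nu(p)=G\sum_{d\mid P}\frac1{\varphi(d)}\ge\sum_{n\le z}\frac{\mu^2(n)}{\varphi(n)}\ge\log z .$$
These primes therefore contribute $O(S^{\rho_P\nu}_{v,R}f)$. The other primes form a kernel of $\ell^1$ norm $O(R^{-1}(z+\log P))$. The sum of these norms over $k\ge k_0$ is $O(1/Z)$, so we place these terms in $\mathcal E_vf$.

Expand the square using multiplicativity and $c_p^2=(p-1)+(p-2)c_p$. We obtain a term for each pair $q_1=abd$, $q_2=a'bd$ with $a,a',b,d$ pairwise coprime. It is a multiple of $c_{aa'b}$ with coefficient of size at most $(G\varphi(aa'b)\varphi(d))^{-1}$. Summing over $d$ gives
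$$\nu=\sum_{q\le z^2}w_k(q)c_q,\qquad|w_k(q)|\le3^{\omega(q)}/\varphi(q).$$

It remains to place the terms with $q>Z$ in $\mathcal E_vf$. Such a term occurs only if $R\ge R_q:=Pq^{5/2}$. Let $f_q$ be the restriction of $f$ to the set where $v\cdot\beta$ lies within $1/R_q$ of some $a/q+b/P$ with $(a,q)=1$. By \eqref{mult}, for $R\ge R_q$ we have
$$S^{\rho_Pc_q}_{v,R}f=S^{\sigma_q}_{v,R}f_q,\qquad\sigma_q=q\one_{q\Z}\,\rho_P .$$
For $2^s\le q<2^{s+1}$ the points $a/q+b/P$ are $P^{-1}2^{-2s-2}$-separated. Since $s\ge7$, the corresponding $f_q$ are orthogonal. By \eqref{HL} and Cauchy--Schwarz,
$$\sum_{2^s\le q<2^{s+1}}\frac{3^{\omega(q)}}{\varphi(q)}\big\|\sup_{R\ge R_q}|S^{\sigma_q}_{v,R}f_q|\big\|_2\lesssim2^{-s/3}\|f\|_2 .$$
Now sum over $s$ with $2^{s+1}>Z$.
\end{proof}

The lemma reduces Theorem \ref{thm:upper} to the estimate
\begin{equation}\label{integers}
\|\mathcal M_Af\|_2\lesssim A^{C/\log\log A}\|f\|_2,\qquad\mathcal M_Af(x)=\sup_{\substack{0<|v|\le A\\R\ge A^{10}}}\frac1R\sum_{|n|\le R}|f(x-nv)|.
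\end{equation}
Indeed, let $f\ge0$. If $A^{10}\le2^k\le A^{54}$, then $A^{\mathbb P}_{V,k}f\lesssim(\log A)\mathcal M_Af$. For $R=2^k\ge A^{54}$ use Lemma \ref{lem:sieve} with $P=1$ and $Z=A^4$. The errors, square summed over $v$, have norm $O(\|f\|_2)$. Since $|c_q|\le\sum_{d\mid q}d\one_{d\Z}$, for $q\le Z$ we have
$$|S^{c_q}_{v,R}f|\le\sum_{d\mid q}S_{dv,R/d}f\lesssim\tau(q)\mathcal M_{A^5}f .$$
The main terms thus add up to $O((\log A)^6\mathcal M_{A^5}f)$.

We prove \eqref{integers} with the help of three lemmas. The first concerns periodic functions $F(y)=\sum_\xi\widehat F(\xi)e(\xi\cdot y)$ on $\Z^2$, where $\xi$ runs over a finite subset of $\mathbb Q^2/\Z^2$. Write $\xi\perp v$ if $\xi\cdot v\in\Z$. The average of $F$ along $\Z v$ is
$$E_vF(y)=\sum_{\xi\perp v}\widehat F(\xi)e(\xi\cdot y).$$
Call $V$ \emph{$(D,W)$-spread} if every subgroup of $\Z^2$ whose index is finite, larger than $D$ and coprime to $W$ meets $V$ in a subset of two lines through the origin. For such a set, let $\cX$ consist of all $\xi\in\mathbb Q^2/\Z^2$ whose order is at most $D$ and coprime to $W$, and put
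$$\tau_*=\max_{q\le D,\ (q,W)=1}\tau(q),\qquad\kappa=\max_{v\in V}\tau(\gcd(v_1,v_2)),\qquad\Phi=\tau_*^2+3\sqrt\kappa .$$

\begin{lemma}\label{lem:key}
Let $V$ be $(D,W)$-spread.
\begin{enumerate}
\item[(i)] Let $y$ be a random point of $\Z^2$ which is uniformly distributed modulo every $q\le D^4$. If all frequencies of $F$ lie in $\cX$, then
$$\E\sup_{v\in V}|E_vF(y)|^2\le\Phi^2\sum_\xi|\widehat F(\xi)|^2 .$$
\item[(ii)] If $(Q,W)=1$, then $\sup_{v\in V}|E_v|$ has norm at most $\Phi$ on $\ell^2((\Z/Q\Z)^2)$.
\end{enumerate}
\end{lemma}

This is proved in Appendix \ref{app:key}. The next two lemmas, proved in Appendix \ref{app:transf}, transfer periodic estimates to $\ell^2(\Z^2)$ at moderate and at very large scales.

\begin{lemma}\label{lem:moderate}
Let $V\subseteq\{0<|v|\le A\}$ be $(D,1)$-spread with $D\ge3$, and let $\eta\le4D^{-4}|V|^{-1/2}$. Let $\mathcal L_{v,j}$ be the operator whose multiplier equals $\one_{\xi\perp v}\widehat\psi(2^jv\cdot\theta/|v|)$ at $\xi+\theta$, for $\xi\in\cX$ and $|\theta|\le\eta$, and vanishes elsewhere. Then
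$$\big\|\sup_{v\in V}\sup_{1\le j\le A^4}|\mathcal L_{v,j}f|\big\|_2\lesssim\Phi\,(\log A)^3\|f\|_2 .$$
\end{lemma}

\begin{lemma}\label{lem:large}
Let $Q\ge8$ be a multiple of the squarefree number $P$, and let $V\subseteq\{0<|v|\le Q\}$. Let $K$ be the norm on $\ell^2((\Z/Q\Z)^2)$ of $\sup_{v\in V}|T_v|$, where
$$T_vF(y)=\frac1Q\sum_{n\bmod Q}\rho_P(n)F(y-nv).$$
If $\widehat f$ is supported within distance $Q^{-2}$ of $Q^{-1}\Z^2$, then
$$\big\|\sup_{v\in V}\sup_{R\ge Q}|S^{\rho_P}_{v,R}f|\big\|_2\lesssim K\|M_V\|\,\|f\|_2 .$$
\end{lemma}

We also record a consequence of Cramer's rule. If $v,w$ are not parallel and both $v\cdot\beta$ and $w\cdot\beta$ lie within $1/R$ of $P^{-1}\Z$, then
\begin{equation}\label{cramer}
\dist\big(\beta,(P\det(v,w))^{-1}\Z^2\big)\le(|v|+|w|)/R .
\end{equation}

Now let $V=\{v\in\Z^2:0<|v|\le A\}$, so that $|V|\le4A^2$. The index of a subgroup containing $v$ and $w$ divides $\det(v,w)$. Hence $V$ is $(A^2,1)$-spread, and $\Phi\le A^{C/\log\log A}$. For $f\ge0$ we have $\mathcal M_Af\le2\sup S_{v,R}f$, with the supremum over $v\in V$ and over $R\ge A^{10}$ of the form $2^j/|v|$.

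Put $Q=\lfloor A^2\rfloor!$. We treat two ranges of scales separately, with the following parameters:
\begin{align*}
&\text{(I)}\quad A^{10}\le R\le Q^4,&&R_0=A^{10},&&\eta=2A^{-9};\\
&\text{(II)}\quad R\ge Q^4,&&R_0=Q^4,&&\eta=Q^{-2}.
\end{align*}
In both cases $2A/R_0\le\eta$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the closed $\eta$-neighborhood of $\cX$.

\subsection{Minor arc term $f_2$}
Choose a primitive vector $u$ on each rational line through the origin. Since $\psi$ is even, we need only consider positive multiples of these vectors. For $w=du\in V$ with $d\ge1$, let $\Omega_w$ be the set of $\beta$ for which $w\cdot\beta$ lies within $1/R_0$ of an integer coprime to $d$. Let $g_w$ be the restriction of $f_2$ to $\Omega_w$.

The functions $g_w$ are orthogonal. For parallel vectors this holds because fractions with denominators at most $A$ are $A^{-2}$-separated. For non-parallel vectors it follows from \eqref{cramer}. Sorting the terms of \eqref{mult} for $v=lu$ by the reduced denominator $d$ of $b/l$, we get
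$$S_{lu,R}f_2=\sum_{d\mid l}S_{du,Rl/d}\,g_{du},\qquad R\ge R_0 .$$
Cauchy--Schwarz and \eqref{HL} now give
$$\big\|\sup_{v\in V}\sup_{R\ge R_0}|S_{v,R}f_2|\big\|_2^2\le\kappa\sum_w\big\|\sup_{R\ge1}|S_{w,R}g_w|\big\|_2^2\lesssim\Phi^2\|f\|_2^2 .$$

\subsection{Major arc term $f_1$}
Consider range (I), and let $\xi\in\cX$ and $|\theta|\le\eta$. If $\xi\not\perp v$, then $\dist(v\cdot(\xi+\theta),\Z)\ge A^{-2}-A\eta>1/R$. Hence $S_{v,2^j/|v|}f_1=\mathcal L_{v,j}f$. Also $1\le j\le\log_2(AQ^4)\le A^4$. Lemma \ref{lem:moderate} bounds the maximal function in norm by $O(\Phi(\log A)^3\|f\|_2)$.

In range (II) we apply Lemma \ref{lem:large} with $P=1$. Then $T_v=E_v$, so $K\le\Phi$ by Lemma \ref{lem:key}(ii). By \eqref{katz} the bound is $O(\Phi\log A\,\|f\|_2)$. This proves \eqref{integers}, and with it Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}
\begin{lemma}\label{lem:lower}
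Let $p_1,\dots,p_m$ be distinct odd primes, and let $\Lambda_j$ be a subgroup of $\Z^2$ of index $p_j$. Put $J(v)=\{j:v\notin\Lambda_j\}$ and $\mathcal J=\{J(v):v\in V\}$. Then
$$\cN_\infty(V)^2\ge\Big|\int_0^\infty\phi\,\Big|^2\sum_{J\in\mathcal J}4^{-|J|}.$$
\end{lemma}

\begin{proof}
Let $H_j$ be a union of $(p_j-1)/2$ cosets of $\Lambda_j$, and let $F=\prod_j\one_{H_j}$. Truncating $F$ to large squares shows that $\|A^{\mathbb P}_{V,k}\|^2$ is at least the mean of $(A^{\mathbb P}_{V,k}F)^2$ divided by the mean of $F^2$. By the prime number theorem in progressions and the Chinese remainder theorem, the prime average of $F$ along $v$ tends, as $k\to\infty$, to
$$\Big(\int_0^\infty\phi\Big)\prod_{j=1}^m\frac1{p_j-1}\sum_{b=1}^{p_j-1}\one_{H_j}(x-bv).$$
Let $X_J$ be the set of $x$ with $\{j:x\notin H_j\}=J$. On $X_{J(v)}$ the product equals $2^{-|J(v)|}$. The sets $X_J$ are disjoint, and each is at least as dense as $X_\emptyset$, the support of $F$.
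\end{proof}

For averages over the integers the same proof applies, with $\int_\R\phi$ in place of $\int_0^\infty\phi$ and $9$ in place of $4$.

To prove (a), let $\mathcal S$ be the family of subgroups of $\Z^2$ whose index is an odd prime $p\le C\log A$. Then $|\mathcal S|\lesssim(\log A)^2$. For distinct $v,w\in V$ we have $0<|\det(v,w)|\le A^2$. If $C$ is large, one of these primes $p$ does not divide $\det(v,w)$, and then $\Z v+p\Z^2\in\mathcal S$ contains $v$ but not $w$. So the $N$ sets $\{\Lambda\in\mathcal S:v\notin\Lambda\}$ are distinct.

By the Sauer--Shelah lemma \cite{Sa}, there is $\mathcal S'\subseteq\mathcal S$ with $(|\mathcal S|+1)^{|\mathcal S'|}\ge N$ such that every subset of $\mathcal S'$ is the intersection of $\mathcal S'$ with one of these sets. A vector in two subgroups of index $p$ lies in all of them, so no three members of $\mathcal S'$ have the same index. Keeping one member for each index, we obtain $m\gtrsim\log N/\log\log A$ subgroups for which $\mathcal J$ contains every subset of $\{1,\dots,m\}$. Lemma \ref{lem:lower} gives $\cN_\infty(V)^2\gtrsim(5/4)^m$, which is (a).

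For (b), let $p_j$ be the $j$-th odd prime and $\Lambda_j=\Z\times p_j\Z$. Fix a prime $a\in(A,2A]$. We choose $V$ among the primitive vectors $(a,b)$ with $1\le b\le A$. Let $m$ be maximal with $2^m\le N$ and $p_1\cdots p_m\le A$, so that $m\gtrsim\min(\log N,\log A/\log\log A)$. If the values of $b$ include all divisors of $p_1\cdots p_m$, then again $\cN_\infty(V)^2\gtrsim(5/4)^m$. If $A\ge N^{CN}$, take $m=N$ and $b=p_1\cdots p_N/p_j$ for $1\le j\le N$. Then $\mathcal J$ consists of the $N$ singletons, and $\cN_\infty(V)^2\gtrsim N$.

\section{Proof of Theorem \ref{thm:best}}
Applying an injective homomorphism $\Z^2\to\Z^2$ to $V$ does not change $\cN(V,k_0)$, since the new operator acts separately on each coset of the image. It therefore suffices to find a suitable set $V=\{(1,s_i)\}$ with distinct integers $1\le s_i\le A$. The map
\begin{equation}\label{stretch}
(x_1,x_2)\mapsto\big(\lceil A\rceil x_1,\lfloor A/\max_is_i\rfloor x_2\big)
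\end{equation}
then moves it into the annulus. If $N$ is bounded or $\log A\le(\log N)^{10}$, take $s_i=i$ and use Theorem \ref{thm:upper} with radius $2N$.

From now on $N$ is large and $\log A>(\log N)^{10}$. Define
\begin{gather*}
B=\lfloor\min((\log A)^{1/3},N)\rfloor,\qquad m=\lceil\log N/\log B\rceil,\qquad W=\prod_{p\le B}p,\\
H=mB+1,\qquad U=(8W)^HN^4,\qquad Y=3(8W)^HU .
\end{gather*}
Since $m\le1+C\log N/\log\log A$, any loss of the form $C^m$ is acceptable. Moreover $\log Y\lesssim mB^2$, so $Y\le A$ and $\log Y\lesssim N^3$.

We index $V$ by $N$ distinct words $i\in\{1,\dots,B\}^m$. For such a word put $a_l=i_1+\dots+i_l$ and
$$s_i=W^{a_1}+\dots+W^{a_m}+W^H(2n_iU+u_i).$$
The distinct integers $n_i\in[1,8^H]$ are specified in Section \ref{sec:real}, and the integers $u_i\in[0,U)$ in Section \ref{sec:rough}. For any choice, $s_i/(2UW^H)\in[n_i,n_i+\frac12]$ and $s_i\le Y$.

Let $Z=N^2$ and $P=\prod_{p\le Z}p$. Let $Q$ be the product of $PY$ and all differences $s_i-s_{i'}>0$. Then $\log Q\lesssim N^5$, so $2^k\ge Q^4$ for $k\ge N^6$. In Lemma \ref{lem:sieve} only the term $q=1$ is present, and the errors contribute $O(N^{1/2}Z^{-1/3})=O(1)$.

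By \eqref{cramer}, the sets $\{\beta:\dist(v\cdot\beta,P^{-1}\Z)\le Q^{-4}\}$, $v\in V$, are disjoint outside the $Q^{-2}$-neighborhood of $Q^{-1}\Z^2$. On that region we square sum over $v$ and use \eqref{HL}. On the neighborhood itself we use Lemma \ref{lem:large}. This yields
\begin{equation}\label{KM}
\cN(V,N^6)\lesssim1+K\|M_V\| .
\end{equation}

Write $Q=Q'Q''$, where all prime factors of $Q'$ divide $W$ and $(Q'',W)=1$. By the Chinese remainder theorem $T_v=T_v'\otimes T_v''$, where the factors are defined like $T_v$, with $(Q',W)$ and $(Q'',P/W)$ in place of $(Q,P)$. These operators are positive. Hence $K\le K'K''$, where $K'$ and $K''$ are the norms of the corresponding maximal operators.

\subsection{Large primes}\label{sec:rough}
Given the $n_i$, choose the $u_i$ independently and uniformly. If three vectors of $V$ lie in a subgroup of index $q$, then their second coordinates are congruent modulo $q$, and $q\le Y$. For a fixed triple, the probability that this happens for some $q>N^4$ coprime to $W$ is at most
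$$\sum_{N^4<q\le Y}(q^{-1}+U^{-1})^2\le2N^{-4}+2YU^{-2}=8N^{-4}.$$
There are fewer than $N^3$ triples, so we can fix the $u_i$ with $V$ being $(N^4,W)$-spread. Here $\kappa=1$. An integer $q\le N^4$ coprime to $W$ has at most $4m$ prime factors counted with multiplicity, so $\tau_*\le2^{4m}$. Mertens' theorem gives $\rho_{P/W}\lesssim m$. By Lemma \ref{lem:key}(ii), $K''\lesssim m2^{8m}$.

\subsection{Small primes}
The following argument is an arithmetic version of the one for lacunary directions in \cite{NSW}. Write $T'_t$ for $T'_{(1,t)}$. Its multiplier is bounded by one and vanishes unless $W(\xi_1+t\xi_2)=0$ in $\T$. Let $\Pi_a$ be the projection onto the frequencies with $W^a\xi_2=0$. The $\Pi_a$ are conditional expectations for an increasing filtration, so $\sup_a|\Pi_a|$ has norm at most $2$ by Doob's inequality.

For a word $i$ put $t_l=W^{a_1}+\dots+W^{a_l}$ if $l<m$, and put $t_m=s_i$ and $\Pi_{a_{m+1}}=I$. Since $s_i\equiv t_l\pmod{W^{a_{l+1}}}$ for $0\le l<m$, we have
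$$T'_{s_i}=\Pi_{a_1}T'_0+\sum_{l=1}^m\Pi_{a_{l+1}}T'_{t_l}(I-\Pi_{a_l}).$$
The operator $T'_{t_l}(I-\Pi_{a_l})$ depends only on the first $l$ letters of $i$. We claim that different prefixes of length $l$ give disjointly supported multipliers.

Suppose two such prefixes first differ in position $j$, with $a_j<\tilde a_j$. Then $t_l-\tilde t_l$ is $W^{a_j}$ times an integer coprime to $W$, hence to $Q'$. A frequency in both supports therefore satisfies $W^{a_j+1}\xi_2=0$. It also satisfies $W^{\tilde a_l}\xi_2\ne0$, which is impossible because $\tilde a_l\ge a_j+1$. This proves the claim. For each $l$ we now square sum over prefixes and apply Doob's inequality, obtaining $K'\le2(m+1)$.

\subsection{The Euclidean factor}\label{sec:real}
We have shown that $K\le C^m$. If the $n_i$ are $1,\dots,N$, then the directions are $c/N$-separated after the map \eqref{stretch}. In this case \eqref{katz} and \eqref{KM} give the second assertion of the theorem.

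For the first assertion take $n_i=\sum_{l\le m}8^{H-a_l}$. We use two known facts about $\|M_\Omega\|$, where $\Omega$ is a finite set of slopes. This norm is unchanged by affine maps of the slopes. First, $\|M_\Omega\|\le C$ if $\Omega=\{\lambda+\lambda_j\}$ with $0<\lambda_{j+1}\le\lambda_j/4$ \cite{NSW}. Second, if $\Omega$ is split into consecutive blocks $\Omega_j$ and $\Omega_0$ consists of the least slope in each block, then $\|M_\Omega\|\le C(\|M_{\Omega_0}\|+\max_j\|M_{\Omega_j}\|)$ \cite{ASV}.

Consider the words with a given prefix of length $l-1$. The numbers $s_i/(2UW^H)$ lie in the intervals $\lambda+8^{H-a_l}[1,2]$, where $\lambda$ depends only on the prefix. There is one interval for each value of the next letter. Downward induction on $l$ thus gives $\|M_V\|\le C^m$, and \eqref{KM} completes the proof.

\section{Proof of Theorem \ref{thm:scales}}
We may assume that $N$ is large and, after a dilation, that $A=N^{17}$. Draw $N$ vectors independently and uniformly from the primitive vectors with $A/2\le|v|\le A$, of which there are $\gtrsim A^2$.

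Given such a vector $v$, there are $O(A^2/q)$ vectors $w$ with $|w|\le A$ for which $\det(v,w)$ is a non-zero multiple of $q$. Indeed, each value of the determinant is taken $O(1)$ times. So the probability that $V$ contains two parallel vectors or fails to be $(N^4,1)$-spread is $O(N^2A^{-2}+N^3\sum_{q>N^4}q^{-2})=O(1/N)$.

For a power of two $1\le L\le N$, let $\mathfrak M_L$ be the set of points $\xi+\theta$ where $\xi$ has order $q\le L/2$ and $|\theta|\le1/(2qA)$. If $\beta\notin\mathfrak M_L$, then at most three integers $1\le n\le L$ admit $a\in\Z^2$ with $|n\beta-a|\le2/A$. To see this, note that any two such pairs satisfy $|na'-n'a|\le4L/A<1$. Thus $\xi=a/n$ is the same for all of them, and each $n$ is a multiple of the order $q$ of $\xi$. If there were four, one would have $n\ge4q$, and then $\beta\in\mathfrak M_L$.

For $\beta\notin\mathfrak M_L$, the probability that $\dist(v\cdot\beta,\Z)\le2/L$ is therefore at most a constant times
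\begin{multline*}
\sum_{v\in\Z^2}\psi_A(v_1)\psi_A(v_2)\sum_{l\in\Z}\psi(L(v\cdot\beta-l))\\
=\frac1L\sum_{|n|\le L}\widehat\psi(n/L)\sum_{v\in\Z^2}\psi_A(v_1)\psi_A(v_2)e(nv\cdot\beta)\lesssim\frac1L .
\end{multline*}
Apply Chernoff's inequality at each point of a $(AL)^{-1}$-net of $\T^2\setminus\mathfrak M_L$, which has $O(A^2L^2)$ points. With probability $1-O(1/N)$, for all $L$ and all $\beta\notin\mathfrak M_L$,
\begin{equation}\label{overlap}
\#\{v\in V:\dist(v\cdot\beta,\Z)\le1/L\}\lesssim N/L+\log N .
\end{equation}
Fix a set $V$ with all these properties.

Theorem \ref{thm:upper} covers the scales $2^k\ge A^{10}$. There are $O(\log N)$ other scales, so we may treat them one at a time. Choose $j$ with $2^kA\le2^j<2^{k+1}A$ and put $R_v=2^j/|v|\in[2^k,2^{k+2}]$. For $f\ge0$,
$$A^{\mathbb P}_{V,k}f\lesssim(\log N)\sup_{v\in V}S_{v,R_v}f .$$
Let $L$ be the largest power of two not exceeding $\min(2^k,N)$. By \eqref{overlap} and Plancherel, the restriction of $f$ to $\T^2\setminus\mathfrak M_L$ contributes $O((N/L+\log N)^{1/2}\|f\|_2)$ to the norm of the supremum.

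On $\mathfrak M_L$ we have $|v\cdot\theta|\le1/(2q)$ and $1/R_v\le1/(2q)$. There the multiplier of $S_{v,R_v}$ agrees with that of $\mathcal L_{v,j}$, taken with $D=N^4$ and $\eta=1/A$. Lemma \ref{lem:moderate} bounds this part by $O(N^{C/\log\log N}\|f\|_2)$, and the theorem follows.

\appendix

\section{Transference arguments}\label{app:transf}

\begin{proof}[Proof of Lemma \ref{lem:moderate}]
The discs of radius $\eta$ around the points $\xi\in\cX$ are disjoint. Let $g_\xi$ be the restrictions of a function $g$ to these discs, and let $\mathcal Tg=\sup_{v\in V}|\sum_{\xi\perp v}g_\xi|$. We first show that
\begin{equation}\label{Tbound}
\|\mathcal Tg\|_2\lesssim\Phi\|g\|_2 .
\end{equation}
Let $y\in\Z^2$ have law proportional to $\psi(y_1/D^4)\psi(y_2/D^4)$. By Poisson summation, $\E\,e(\zeta\cdot y)=0$ for every non-zero $\zeta$ of order at most $D^4$. So $y$ is uniform modulo every $q\le D^4$. Also $\E|y|^2\lesssim D^8$. For each $v$, Plancherel gives
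$$\Big\|\sum_{\xi\perp v}\big(g_\xi(\cdot+y)-e(\xi\cdot y)g_\xi\big)\Big\|_2\lesssim\eta|y|\,\|g\|_2 .$$
Hence
$$\|\mathcal Tg\|_2^2=\E\|\mathcal Tg(\cdot+y)\|_2^2\lesssim\sum_x\E\sup_{v\in V}\Big|\sum_{\xi\perp v}g_\xi(x)e(\xi\cdot y)\Big|^2+|V|\eta^2D^8\|g\|_2^2 .$$
Applying Lemma \ref{lem:key}(i) for each $x$ proves \eqref{Tbound}.

List the directions of $V$ as unit vectors $\gamma_1,\gamma_2,\dots$, in order along a half circle. Put $m_{i,j}(\xi+\theta)=\widehat\psi(2^j\lambda_i)$ on the discs, where $\lambda_i=|\gamma_i\cdot\theta|$, and $m_{i,j}=0$ elsewhere. If $v$ is parallel to $\gamma_i$, then $|\mathcal L_{v,j}f|\le\mathcal T((m_{i,j}\widehat f\,)^\vee)$. Let
$$d_{i,j}=m_{i,j}-m_{i-1,j}-m_{i,j-1}+m_{i-1,j-1},$$
with the convention $m_{0,j}=m_{i,0}=0$. We claim that almost everywhere
\begin{equation}\label{variation}
\sum_{i,j}|d_{i,j}|\lesssim\log A .
\end{equation}
The function $\Theta(s)=\frac d{ds}\widehat\psi(\exp s)$ and its derivative are integrable. So the terms with $i=1$ sum to $O(1)$, and for $i\ge2$,
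$$\sum_j|d_{i,j}|\le\int_\R|\Theta(s+\log\lambda_i)-\Theta(s+\log\lambda_{i-1})|\,ds\lesssim\min\Big(1,\Big|\log\frac{\lambda_i}{\lambda_{i-1}}\Big|\Big).$$
The sequence $(\lambda_i)$ consists of at most three monotone runs. Since $|\det(\gamma_i,\gamma_{i'})|\ge A^{-2}$ for $i\ne i'$, at most one of its terms lies outside $[A^{-2}|\theta|/2,|\theta|]$. This gives \eqref{variation}.

Finally, $m_{i,j}$ is the sum of the $d_{i',j'}$ over $(0,i]\times(0,j]$. This rectangle is a disjoint union of dyadic rectangles, with at most one of each of $O((\log A)^2)$ shapes. Write $d_{\mathcal R}$ for the sum over a dyadic rectangle $\mathcal R$. Then
$$\sup_{v,j}|\mathcal L_{v,j}f|\le\sum_{\text{shapes}}\Big(\sum_{\mathcal R\text{ of that shape}}\mathcal T\big((d_{\mathcal R}\widehat f\,)^\vee\big)^2\Big)^{1/2}.$$
For each shape, $\sum_{\mathcal R}|d_{\mathcal R}|^2\lesssim(\log A)^2$ by \eqref{variation}. The lemma follows from \eqref{Tbound} and Plancherel.
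\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $\chi$ be smooth on $\R^2$, equal to one for $|\theta|\le1$ and zero for $|\theta|\ge2$. Then $f$ is unchanged by convolution with $Q^{-2}\chi^\vee(x/Q^2)\one_{Q\Z^2}(x)$. For $y\in(\Z/Q\Z)^2$ and $z\in\R^2$ put
$$F(y,z)=Q^{-2}\sum_{x\equiv y\bmod Q}(1+|z-x|/Q^2)^{-3}|f(x)| .$$
It follows that $|f(x)|\lesssim F(x,z)$ whenever $|z-x|\le2Q^2$. By Cauchy--Schwarz, $\sum_y\int F(y,z)^2\,dz\lesssim Q^2\|f\|_2^2$. Let $G=\sup_{v\in V}T_vF$, with $T_v$ acting in the variable $y$.

Take $z\in x+[0,Q)^2$ and $R\ge Q$. If $n$ and $t$ lie in the same interval $[lQ,(l+1)Q)$, then
$$\psi_R(n)|f(x-nv)|\lesssim R^{-1}(1+|t|/R)^{-2}F(x-nv,z-tv).$$
Multiply by $\rho_P(n)$, sum over $n$ and average over $t$ in this interval, and then sum over $l$. This gives
$$|S^{\rho_P}_{v,R}f(x)|\lesssim\int_\R\frac{G(x,z-tv)}{R(1+|t|/R)^2}\,dt\lesssim M_V[G(x,\cdot)](z).$$
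As $x$ runs through a class modulo $Q$, the squares $x+[0,Q)^2$ tile the plane. So the squared norm in the lemma is at most a constant times
\[Q^{-2}\sum_y\int_{\R^2}M_V[G(y,\cdot)](z)^2\,dz\lesssim\|M_V\|^2K^2\|f\|_2^2 .\qedhere\]
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{app:key}
Write $\|F\|^2=\E|F(y)|^2$. Two distinct characters are orthogonal for this norm if the difference of their frequencies has order at most $D^4$. In particular, $\|F\|^2=\sum|\widehat F(\xi)|^2$ when the frequencies of $F$ lie in $\cX$. Let $\Phi_0\le|V|^{1/2}$ be the least constant such that $\|\sup_{v\in V}|E_vF|\|\le\Phi_0\|F\|$ for all such $F$.

We start with a simple case. Let $V'\subseteq V$. Suppose that the characters occurring in $g$ are orthonormal, and that for each frequency $\zeta$ of $g$ the set $\{v\in V':\zeta\perp v\}$ lies on at most two lines through the origin. Then
\begin{equation}\label{twolines}
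\big\|\sup_{v\in V'}|E_vg|\big\|\le\sqrt{2\kappa}\,\|g\| .
\end{equation}
Indeed, choose a primitive vector $u$ on each rational line. Let $g_{u,d}$ be the part of $g$ whose frequencies $\zeta$ satisfy $\zeta\perp v$ for some $v\in V'\cap\Z u$, and for which $\zeta\cdot u$ has order $d$. Each frequency occurs in at most two of these parts. For $v=lu\in V'$ we have $E_vg=\sum_{d\mid l}g_{u,d}$. Thus $\sup_{v\in V'}|E_vg|^2\le\kappa\sum_{u,d}|g_{u,d}|^2$, and \eqref{twolines} follows.

\smallskip
\emph{Expanding the square.} Let $F$ have its frequencies in $\cX$. For $r\le D$ coprime to $W$, let $\mathcal G_r$ be the set of subgroups $\Z v+r\Z^2$ with $v\in V$. The index of each of them is at least $r$ and divides $r^2$. For $\Gamma\in\mathcal G_r$ and $m\ge1$, let $F_{r,\Gamma,m}$ be the part of $F$ whose frequencies $\xi$ have order $rm$ and satisfy $m\xi\perp\Gamma$. Since $\Gamma\supseteq r\Z^2$, such a $\xi$ defines a character of $\Gamma$ of order exactly $m$. Put
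$$h_{r,\Gamma}=\sum_{(m,m')=1}F_{r,\Gamma,m}\overline{F_{r,\Gamma,m'}} .$$
We claim that for $v\in V$,
\begin{equation}\label{square}
|E_vF|^2=\sum_rE_vh_{r,\Z v+r\Z^2}.
\end{equation}
Take $\xi,\xi'\in\cX$ and write their orders as $rm$ and $rm'$ with $(m,m')=1$. This pair contributes to the right side exactly when $m\xi\perp v$, $m'\xi'\perp v$ and $\xi-\xi'\perp v$. As $m$ and $m'$ are coprime, these conditions are equivalent to $\xi\perp v$ and $\xi'\perp v$. This proves \eqref{square}, and consequently
\begin{equation}\label{sumGamma}
\big\|\sup_{v\in V}|E_vF|\big\|^2\le\sum_r\sum_{\Gamma\in\mathcal G_r}\E\sup_{v\in V\cap\Gamma}|E_vh_{r,\Gamma}(y)| .
\end{equation}

\smallskip
\emph{The estimate on one coset.} Fix $r$, $\Gamma$ and a coset $\Delta$ of $\Gamma$, and let $\delta$ be the probability that $y\in\Delta$. Write $F_m=F_{r,\Gamma,m}$ and
$$g=\one_\Delta h_{r,\Gamma}=\sum_ng_n,\qquad g_n=\one_\Delta\sum_{mm'=n,\ (m,m')=1}F_m\overline{F_{m'}} .$$
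Only terms with $rn\le D^2$ occur. The frequencies of $\one_\Delta$ are trivial on $\Gamma$. So each frequency $\zeta$ of $g_n$ satisfies $rn\zeta=0$ and defines a character of $\Gamma$ of order exactly $n$. It follows that different $g_n$ have no frequency in common, and that all characters occurring in $g$ are orthonormal.

If $rn\le D$, then the frequencies of $g_n$ lie in $\cX$, and the definition of $\Phi_0$ applies to the sum of these terms. If $rn>D$ and $\zeta$ is a frequency of $g_n$, then $\{x\in\Gamma:\zeta\perp x\}$ has index $n[\Z^2:\Gamma]$ in $\Z^2$. This index exceeds $D$ and is coprime to $W$. Since $V$ is spread, \eqref{twolines} applies to the sum of these terms, with $V'=V\cap\Gamma$.

For $v\in\Gamma$ the operator $E_v$ commutes with multiplication by $\one_\Delta$. By Cauchy--Schwarz we obtain
\begin{equation}\label{coset}
\E\Big[\one_\Delta(y)\sup_{v\in V\cap\Gamma}|E_vh_{r,\Gamma}(y)|\Big]\le(\Phi_0+\sqrt{2\kappa})\,\delta^{1/2}\|g\| .
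\end{equation}

To estimate $\|g\|$, note that $F_m$ is invariant under $m\Gamma$. Let $m,m'\le D/r$ be coprime. Conditionally on $y\in\Delta$, the point $y$ is uniformly distributed among the cosets of $mm'\Gamma$ in $\Delta$. By the Chinese remainder theorem, $F_m(y)$ and $F_{m'}(y)$ are then independent, so
$$\delta\,\|\one_\Delta F_m\overline{F_{m'}}\|^2=\|\one_\Delta F_m\|^2\|\one_\Delta F_{m'}\|^2 .$$
The sum defining $g_n$ has at most $2^{\omega(n)}=2^{\omega(m)}2^{\omega(m')}$ terms. Another application of Cauchy--Schwarz gives
\begin{equation}\label{gnorm}
\delta\|g\|^2=\delta\sum_n\|g_n\|^2\le\Big(\sum_m2^{\omega(m)}\|\one_\Delta F_m\|^2\Big)^2 .
\end{equation}

\smallskip
\emph{Summation.} Insert \eqref{gnorm} into \eqref{coset} and sum over the cosets $\Delta$. Then \eqref{sumGamma} becomes
$$\big\|\sup_{v\in V}|E_vF|\big\|^2\le(\Phi_0+\sqrt{2\kappa})\sum_r\sum_{\Gamma\in\mathcal G_r}\sum_m2^{\omega(m)}\|F_{r,\Gamma,m}\|^2 .$$
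A frequency $\xi$ of order $q$ occurs in $F_{r,\Gamma,m}$ only if $rm=q$ and $\Gamma/r\Z^2$ lies in the kernel of $m\xi$ on $(\Z/r\Z)^2$. This kernel is cyclic of order $r$, so there are at most $\tau(r)$ choices of $\Gamma$. The total weight of $|\widehat F(\xi)|^2$ is therefore at most
$$\sum_{rm=q}\tau(r)2^{\omega(m)}=\tau(q)^2\le\tau_*^2,$$
where the identity can be checked on prime powers. We have shown that
$$\Phi_0^2\le\tau_*^2(\Phi_0+\sqrt{2\kappa}).$$
Since $\Phi_0$ is finite, $\Phi_0\le\tau_*^2+\sqrt{2\kappa}$. This proves (i).

For (ii), take $y$ uniform modulo $Q\lfloor D^4\rfloor!$, and split a $Q$-periodic function according to whether its frequencies lie in $\cX$. The kernel of any frequency outside $\cX$ has index larger than $D$ and coprime to $W$, so \eqref{twolines} applies to that part. The norm is thus at most $\Phi_0+\sqrt{2\kappa}\le\Phi$. \qed

\end{document}
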